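\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rP}{\mathrm{P}}

\begin{document}

\title[Monochromatic products in three or more colours]{On the number of monochromatic products in three or more colours}
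\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cN_r(N)$ be the least number of monochromatic solutions to $xy=z$ in an $r$-colouring of $\{2,\dots,N\}$. We show that $\cN_r(N)=N^{1/I(r-1)+o(1)}$ for every $r\geq 2$, where $I$ is the Schur number for real intervals. The exponent was previously known only for $r\leq 4$. For three and four colours we determine $\cN_r(N)$ asymptotically, including the leading constant, which answers a question of Arag\~ao, Chapman, Ortega and Souza. We also prove a stability theorem in these two cases, and find the exponent for products of more factors.
\end{abstract}

\maketitle

\section{Introduction}

Once an equation is known to have a monochromatic solution in every colouring, one can ask how many such solutions are forced. Schur~\cite{Schur} proved that there is a least integer $S(r)$ such that every $r$-colouring of $\{1,\dots,S(r)\}$ has a monochromatic solution to $x+y=z$. The first five values are $2,5,14,45$ and $161$, the last being due to Heule~\cite{Heule}. For two colours, Robertson and Zeilberger~\cite{RZ} and Schoen~\cite{Schoen} showed that the least number of monochromatic solutions in $\{1,\dots,N\}$ is $(1/11+o(1))N^2$.

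At the 2022 British Combinatorial Conference, Prendiville asked the corresponding question for $xy=z$ and three colours. Write $\cN_r(N)$ for the minimum, over all $r$-colourings of $\{2,\dots,N\}$, of the number of monochromatic ordered triples $(x,y,z)$ with $xy=z$. Mattos, Mergoni Cecchelli and Parczyk~\cite{MMP} proved that $\cN_2(N)\geq N^{1/3-o(1)}$. Independently, Arag\~ao, Chapman, Ortega and Souza~\cite{ACOS} settled the case of two colours, showing that
\begin{equation}\label{eq:two}
\cN_2(N)=\Big(\frac{1}{2\sqrt2}+o(1)\Big)N^{1/2}\log N .
\end{equation}
For every $r\geq 2$ they also proved \cite[Theorems 1.1 and 1.4]{ACOS} that
\begin{equation}\label{eq:known}
N^{1/S(r-1)}\ll_r \cN_r(N)\ll_r N^{1/I(r-1)}\log N .
\end{equation}
Here the \emph{interval Schur number} $I(r)\leq S(r)$ is the infimum of those $\tau$ for which every $r$-colouring of the real interval $[1,\tau]$ has a monochromatic solution to $x+y=z$. To our knowledge these are the best bounds available; see \cite{LMMO} for later work on a random version of the problem.

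The exponents in \eqref{eq:known} agree for $r\leq 4$. For larger $r$, the route to matching bounds proposed in \cite{ACOS} is the conjecture that $I(r)=S(r)$ for all $r$. Our first theorem closes the gap between the exponents without it: the upper exponent is always the right one. We call a solution \emph{non-degenerate} if $x\neq y$.

\begin{theorem}\label{thm:exponent}
Let $r\geq 2$ and $\eps>0$. If $N$ is large, then every $r$-colouring of $\{2,\dots,N\}$ has at least $N^{1/I(r-1)-\eps}$ non-degenerate monochromatic solutions to $xy=z$. Consequently,
\[
\cN_r(N)=N^{1/I(r-1)+o(1)}.
\]
\end{theorem}

This improves the lower bound in \eqref{eq:known} by a power of $N$ whenever $I(r-1)<S(r-1)$. If the two numbers are equal, then at most a factor of $\log N$ can be gained, and we do gain a power of it. Thus the lower bound in \eqref{eq:known} is not sharp for any $r$.

\begin{theorem}\label{thm:log}
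For each $r\geq 2$ there is $\theta=\theta(r)>0$ such that, if $N$ is large, every $r$-colouring of $\{2,\dots,N\}$ has at least $N^{1/S(r-1)}(\log N)^{\theta}$ non-degenerate monochromatic solutions to $xy=z$.
\end{theorem}

For three and four colours we can say much more. The next theorem extends \eqref{eq:two} to these cases. Its first half solves Prendiville's problem asymptotically, and answers \cite[Question 6.2]{ACOS} in the affirmative.

\begin{theorem}\label{thm:sharp}
As $N\to\infty$,
\[
\cN_3(N)\sim\frac{N^{1/5}\log N}{5\cdot 2^{4/5}}
\qquad\text{and}\qquad
\cN_4(N)\sim\frac{N^{1/14}\log N}{14\cdot 2^{13/14}} .
\]
Moreover, for $r\in\{3,4\}$, every $r$-colouring of $\{2,\dots,N\}$ has a single colour class containing at least $(1-o(1))\cN_r(N)$ non-degenerate solutions to $xy=z$.
\end{theorem}

The proof of \eqref{eq:two} relies on a sum-product estimate. Ours instead exploits a rigidity property of the extremal sum-free colourings of $\{1,\dots,4\}$ and $\{1,\dots,13\}$. The same property yields a stability theorem. For two colours this is \cite[Theorem 1.3]{ACOS}, and an extension to more colours was anticipated in \cite[\S6]{ACOS}.

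\begin{theorem}\label{thm:stability}
There is $\kappa>0$ such that the following holds for $r\in\{3,4\}$ and $U\geq 1$. If an $r$-colouring of $\{2,\dots,N\}$ has at most $U$ non-degenerate monochromatic solutions to $xy=z$, then all integers $n$ with $2\leq n\leq \kappa N/U^{S(r-1)-1}$ have the same colour.
\end{theorem}

The upper bounds in Theorem~\ref{thm:sharp} come from a single construction. Following Abbott and Hanson~\cite{AH}, let $S^*(r)$ be the least $T$ such that every $r$-colouring of $\{1,\dots,T\}$ has a monochromatic solution to $x+y=z$ or to $x+y+1=z$. It is shown in \cite[Lemmas 4.2 and 4.3]{ACOS} that $S^*(r)\leq I(r)$, and that $S^*(r)=S(r)$ for $r\leq 3$.

\begin{theorem}\label{thm:upper}
Let $r\geq 2$ and $T=S^*(r-1)$. Then
\[
\cN_r(N)\leq \frac{N^{1/T}\log N}{T\cdot 2^{1-1/T}}+O_r\big(N^{1/T}\big).
\]
\end{theorem}

For $r\leq 3$ this bound is in \cite{ACOS}. For $r=4$ it improves on the constant $1/(14\cdot 2^{1/14})$ recorded there.

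\subsection{Longer products}
For $s\geq 2$, define $I_s(r)$ in the same way as $I(r)$, but for the equation $x_1+\dots+x_s=y$. The exponent for products of $s$ factors was determined in \cite{ACOS} for at most three colours. We find it in general.

\begin{theorem}\label{thm:longer}
Fix $r,s\geq 2$. The least number of monochromatic solutions to $x_1\dotsm x_s=y$ in an $r$-colouring of $\{2,\dots,N\}$ is $N^{1/I_s(r-1)+o(1)}$. The same holds if we count only solutions with distinct entries.
\end{theorem}

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$, and $[2,N]$ always denotes a set of integers. The notations $f\ll g$ and $f=O(g)$ are synonymous. A colouring is \emph{sum-free} if it has no monochromatic solution to $x+y=z$, where $x=y$ is allowed. We use the divisor bound $d(n)=n^{o(1)}$, Chebyshev's bounds for the primes, and Mertens' estimate $\prod_{p\leq Y}(1-1/p)\asymp 1/\log Y$ without further reference; see \cite[Chapter 2]{MV}. The theorems of Ramsey and Folkman and the compactness principle can be found in \cite{GRS}.

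\subsection*{Structure}
Theorems~\ref{thm:exponent} and~\ref{thm:log} are proved in \S\ref{sec:general}. Section~\ref{sec:sharp} contains the proofs of Theorem~\ref{thm:stability} and of the lower bound in Theorem~\ref{thm:sharp}, and \S\ref{sec:constructions} gives the construction for Theorem~\ref{thm:upper}. We treat longer products in \S\ref{sec:longer} and discuss what remains open in \S\ref{sec:remarks}.

\section{Monochromatic products in any number of colours}\label{sec:general}

Given a colouring $c$ of $[2,N]$, let $Z$ be the set of all $z$ that occur in a non-degenerate monochromatic solution to $xy=z$. The number of such solutions is at least $|Z|$.

A key idea of \cite{ACOS} is that one colour can be removed by multiplying a configuration by bounded powers of two. There this is done for geometric progressions, using van der Waerden's theorem. We need it for arbitrary configurations. The following lemma is a finite form of the familiar device of taking a limit along an idempotent ultrafilter (see \cite{HS}).

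\begin{lemma}\label{lem:dilate}
For all $r$ and $L$ there is $W$ with the following property. Let $c$ be an $r$-colouring of $[2,N]$, and let $F\ni 1$ be a set of at most $L$ positive integers, each at most $N/2^W$. Then there is $k\in[W]$ such that the colouring $\chi(g)=c(2^kg)$ of $F$ satisfies:
\begin{enumerate}
\item if $g,h,gh\in F$ and $\chi(g)=\chi(h)=\chi(gh)$, then there are $i,j\geq1$ with $i+j=k$ such that $(2^ig,2^jh,2^kgh)$ is a non-degenerate monochromatic solution for $c$; in particular $2^kgh\in Z$;
\item if $g\in F$ and $\chi(g)=\chi(1)$, then $2^kg\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour $j\in[W]$ by the vector $(c(2^jg))_{g\in F}$. This uses at most $r^L$ colours. If $W$ is large, then Schur's theorem with distinct summands gives $i<j$ such that $i$, $j$ and $k=i+j\leq W$ receive the same vector. In (i) we may assume by symmetry that $g\leq h$. Then $2^ig<2^jh$, and the three numbers $2^ig$, $2^jh$, $2^kgh$ have the same colour. Part (ii) is the case $h=1$ of (i).
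\end{proof}

We call $\chi$ a \emph{dilate} of $c$ on $F$. We also use Ramsey's theorem in the following form. There is $R(r,T)\geq T$ such that, whenever the subsets of size at most $T$ of a set of size $R(r,T)$ are $r$-coloured, there is a \emph{homogeneous} set of size $T$, meaning that the colour of each of its subsets depends only on the size of that subset.

\subsection{The exponent}
A configuration built from the powers of one integer $a\leq N^{1/T}$ can be chosen in only $N^{1/T}$ ways. We replace $a^i$ by a product of $i$ different primes. If only exponents $i\geq q$ are needed, then each solution remembers at least $q$ of these primes, and the usual averaging argument gives about $N^{q/T}$ solutions.

\begin{proposition}\label{prop:window}
Let $r\geq2$, and let $1\leq q<T$ be integers such that $\{q,\dots,T\}$ has no sum-free $(r-1)$-colouring. Then, for large $N$, every $r$-colouring of $[2,N]$ satisfies
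\[
|Z|\gg_{r,T} \frac{N^{q/T}}{(\log N)^q}.
\]
\end{proposition}

\begin{proof}
Put $L=R(r,T)$, and let $W$ be given by Lemma~\ref{lem:dilate} for sets of size $2^L$. Let $\cP$ be the set of odd primes up to $(N/2^W)^{1/T}$, and let $n=|\cP|$.

Fix $\cQ\subseteq\cP$ of size $L$. Let $F$ consist of the products of at most $T$ distinct primes in $\cQ$, including the empty product, and let $\chi$ be a dilate on $F$. There is a homogeneous set $H\subseteq\cQ$ of size $T$. For $0\leq i\leq T$, write $\eta(i)$ for the $\chi$-colour of the products of $i$ distinct primes in $H$.

If $\eta(l)=\eta(0)$ for some $q\leq l\leq T$, we apply Lemma~\ref{lem:dilate}(ii) to a product of $l$ primes in $H$. Otherwise $\eta$ takes at most $r-1$ values on $\{q,\dots,T\}$, so $\eta(i)=\eta(j)=\eta(i+j)$ for some $i,j\geq q$ with $i+j\leq T$. We then apply Lemma~\ref{lem:dilate}(i) to the products of two disjoint subsets of $H$ of sizes $i$ and $j$. In both cases we obtain some $z\in Z$ which is divisible by at least $q$ odd primes, and whose odd prime factors all lie in $\cQ$.

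A given $z$ arises in this way from at most $\binom{n-q}{L-q}$ sets $\cQ$. Hence
\[
|Z|\geq\binom nL\Big/\binom{n-q}{L-q}=\binom nq\Big/\binom Lq ,
\]
and the result follows because $n\gg_{r,T} N^{1/T}/\log N$.
\end{proof}

\begin{lemma}\label{lem:rational}
The number $I(r)$ is the infimum of $T/q$ over all integers $1\leq q<T$ such that $\{q,\dots,T\}$ has no sum-free $r$-colouring.
\end{lemma}

\begin{proof}
Dividing by $q$ shows that $I(r)\leq T/q$ for every such pair. Conversely, let $\tau>I(r)$ and $0<\eps<1$. By compactness, some finite set $X\subseteq[1,\tau]$ has no sum-free $r$-colouring. Consider the real vectors $(v_x)_{x\in X}$ such that $v_x+v_y=v_z$ whenever $x,y,z\in X$ and $x+y=z$. They form a subspace defined by rational equations, so the rational vectors are dense in it. The subspace contains $(x)_{x\in X}$, and hence contains a rational vector with $|v_x-x|<\eps$ for all $x$. A sum-free colouring of $\{v_x: x\in X\}$ would pull back to one of $X$, so there is none with $r$ colours. Clearing denominators gives a pair with $T/q\leq(\tau+\eps)/(1-\eps)$.
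\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
By Lemma~\ref{lem:rational}, we may apply Proposition~\ref{prop:window} with $q/T>1/I(r-1)-\eps$. The matching upper bound is in \eqref{eq:known}.
\end{proof}

\subsection{Gaining a power of the logarithm}
Let $D$ be the set of all divisors of elements of $Z$, and call a positive integer \emph{clean} if it is not in $D$. Every multiple of a clean number is clean, and in particular lies outside $Z$. By the divisor bound,
\begin{equation}\label{eq:dirty}
|D|\leq |Z|\,N^{o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $S=S(r-1)$ and $M=N^{1/S}$. Implied constants may depend on $r$. We may assume that $|Z|\leq M\log M$. By \eqref{eq:dirty} we have $|D|\leq M^{1+o(1)}$, so there is a clean number $e\leq M^{1+o(1)}$.

Choose $L$ such that every $r^S$-colouring of the pairs from $\{0,\dots,L\}$ has a monochromatic triangle, and put $n=R(r,S)$. The size of the set $F$ defined below is bounded in terms of $r$; let $W$ be the corresponding constant from Lemma~\ref{lem:dilate}. Call a pair $(x,y)$ \emph{good} if $(2^ix,2^jy,2^{i+j}xy)$ is a non-degenerate monochromatic solution for some $i,j\in[W]$. Each solution arises from at most $W^2$ pairs. It therefore suffices to find $\gg MH$ good pairs, where $H=(\log M)^{1/(L+2)}$.

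Put $Y_i=\exp(H^{i+1})$ for $0\leq i\leq L$. For $i\in[L]$, let $X_i$ be the set of positive integers up to $Y_i$ with no prime factor up to $Y_{i-1}$. Then
\[
\sum_{x\in X_i}\frac1x\geq\prod_{p\leq Y_{i-1}}\Big(1-\frac1p\Big)\sum_{m\leq Y_i}\frac1m\gg H .
\]
A \emph{trial} is the following random experiment. Choose $x_i\in X_i$ independently for $i\in[L]$, with probability proportional to $1/x_i$. For each non-empty interval $J\subseteq[L]$, put $x_J=\prod_{i\in J}x_i=M^{o(1)}$, and choose $y_J$ uniformly from the positive integers up to $M/(2^Wx_J)$. By unique factorisation, $x_J$ determines $(x_i)_{i\in J}$. So for all $x$ and $y$,
\begin{equation}\label{eq:point}
\PP\big((x_J,y_J)=(x,y)\big)\ll\frac1{xH}\cdot\frac xM=\frac1{MH}.
\end{equation}

Run $n$ independent trials. We call the numbers $y_J$ and $x_Jy_J$ the \emph{outputs} of a trial. An output takes any given value with probability at most $M^{-1+o(1)}$. The number of pairs of integers with product in $D$ is at most $M^{1+o(1)}$. Hence, with probability $1-o(1)$, the product of any two outputs from different trials is clean. We show that in this event some trial has a good pair $(x_J,y_J)$. Since there are at most $nL^2$ such pairs, \eqref{eq:point} then gives $\gg MH$ good pairs, as required.

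Let $F$ consist of $1$, the numbers $x_Je^i$ with $0\leq i<S$ from all trials, and all products of at most $S$ outputs from different trials. These numbers are at most $N/2^W$. Let $\chi$ be a dilate on $F$, and call the colour $\chi(1)$ purple. By Lemma~\ref{lem:dilate}, no clean element of $F$ is purple under $\chi$, and no triple $g,h,gh\in F$ with $gh$ clean is monochromatic under $\chi$.

\emph{Every trial has an interval $J$ such that $\chi(x_J)$ is purple.} Colour each pair $a<b$ from $\{0,\dots,L\}$ by the vector $(\chi(x_{(a,b]}e^i))_{0\leq i<S}$. A monochromatic triangle gives adjacent intervals $J$ and $J'$ such that $J$, $J'$ and $J\cup J'$ have the same vector $(\eta(i))_{0\leq i<S}$. Since $x_Je^i\cdot x_{J'}e^j=x_{J\cup J'}e^{i+j}$, we never have $\eta(i)=\eta(j)=\eta(i+j)$ with $i,j\geq0$ and $1\leq i+j<S$. So $\eta$ is a sum-free colouring of $[S-1]$ which avoids the colour $\eta(0)$. It also avoids purple, because $e$ is clean. If $\eta(0)$ were not purple, then $\eta$ would use at most $r-2$ colours on $[S-1]$. Giving $S$ a new colour would then contradict the definition of $S$. Thus $\chi(x_J)=\eta(0)$ is purple.

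Fix such a $J$ in each trial. If in some trial both $\chi(y_J)$ and $\chi(x_Jy_J)$ are purple, then $(x_J,y_J)$ is good by Lemma~\ref{lem:dilate}(i). Otherwise the $\ell$th trial has an output $g_\ell$ with $\chi(g_\ell)$ not purple, for every $\ell\in[n]$. Colour a set of at most $S$ trials by the $\chi$-colour of the product of the corresponding $g_\ell$. A homogeneous set of size $S$ induces a colouring of $[S]$. Products of two or more of the $g_\ell$ are clean, so this colouring is sum-free and avoids purple. This again contradicts the definition of $S$.
\end{proof}

\section{A sharp result for three and four colours}\label{sec:sharp}

Throughout this section $r\in\{3,4\}$ and $S=S(r-1)\in\{5,14\}$. Let $\Delta=[S-1]\setminus\{7\}$, and let $\xi$ be the restriction to $\Delta$ of the following colouring in red, blue and green:
\[
\rR=\{1,4,10,13\},\qquad \rB=\{2,3,11,12\},\qquad \rG=\{5,6,8,9\}.
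\]
Let $\Gamma$ be the set of $r-1$ colours used by $\xi$. When $r=3$, statements about green are vacuous. We use the known classification of extremal Schur colourings, which is recorded in \cite[proof of Lemma 4.3]{ACOS}:
\begin{equation}\label{eq:class}
\begin{gathered}
\text{after renaming the colours, every sum-free}\\
\text{$(r-1)$-colouring of $[S-1]$ agrees with $\xi$ on $\Delta$.}
\end{gathered}
\end{equation}

\subsection{Rigidity}
By \eqref{eq:class}, a dilate has the colours $\xi$ along the powers of a clean number. We wish to extend this to products of different numbers. The next lemma allows us to exchange one factor at a time.

\begin{lemma}\label{lem:link}
Let $\phi\colon[S-1]\to\Gamma$, and suppose that there are no $i<j$ with $j-i\in\Delta$ and $\phi(i)=\phi(j)=\xi(j-i)$. Then $\phi$ agrees with $\xi$ on $\Delta$.
\end{lemma}

\begin{proof}
Suppose that four consecutive integers are all red or blue under $\phi$. No two adjacent ones are red, and any two blue ones are adjacent. The only possible pattern is therefore $\rR\rB\rB\rR$. This settles the case $S=5$. It also shows that among any five consecutive integers, one is green.

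Now let $S=14$, and regard $[13]$ as the set of non-zero residues modulo $14$. Since $\xi(-d)=\xi(d)$, the hypothesis concerns only differences modulo $14$. If $\sigma$ is the cycle $\rR\to\rB\to\rG\to\rR$, then $\xi(3d)=\sigma(\xi(d))$ for all $d\in\Delta$. So both the hypothesis and the conclusion are unchanged when $\phi$ is replaced by the colouring $3i\mapsto\sigma(\phi(i))$. We may therefore assume that the green class $X$ of $\phi$ has at least five elements.

No two elements of $X$ differ by $5$, $6$, $8$ or $9$ modulo $14$. If $x,x+7\in X$, then the other elements of $X$ lie in $x+\{3,4,10,11\}$. At most one of $x+3,x+11$ and at most one of $x+4,x+10$ is in $X$, so $|X|\leq4$, a contradiction. Hence any two elements of $X$ are at cyclic distance at most $4$. Translate $X$ so that it contains $0$, and represent it inside $\{-4,\dots,4\}$. Its largest and smallest elements cannot differ by $5$, $6$, $7$ or $8$, so $X$ consists of five consecutive residues.

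The other eight elements of $[13]$ form at most two runs of consecutive integers, all red or blue. Each run has length at most four. Thus $X=\{5,\dots,9\}$, and both runs have the pattern $\rR\rB\rB\rR$.
\end{proof}

\begin{lemma}\label{lem:structure}
For every $L$ there is $W$ with the following property. Let $c$ be an $r$-colouring of $[2,N]$, and let $E$ be a set of at most $L$ positive integers, with least element $e$. Call $(e_1,\dots,e_m)\in E^m$ \emph{admissible} if
\[
1\leq m<S\qquad\text{and}\qquad 2^We_1\dotsm e_m\,e^{S-1-m}\leq N .
\]
Suppose that $(e)$ is admissible, and that $2^ke_1\dotsm e_m\notin Z$ for all admissible tuples and all $k\in[W]$. Then there are $k\in[W]$ and a naming of the colours by $\Gamma\cup\{\rP\}$ such that $c(2^k)=\rP$ and
\[
c(2^ke_1\dotsm e_m)=\xi(m)
\]
for every admissible tuple with $m\in\Delta$.
\end{lemma}

\begin{proof}
Admissibility is preserved by reordering, by passing to a non-empty subtuple, by replacing an entry with $e$, and by padding with copies of $e$ up to length $S-1$. Let $F$ consist of $1$ and the products of the admissible tuples. Let $\chi$ be a dilate on $F$, and name the colour $\chi(1)$ as $\rP$. By Lemma~\ref{lem:dilate}, no product of an admissible tuple has colour $\rP$ under $\chi$, and there is no $\chi$-monochromatic triple $g,h,gh$ of such products. So by \eqref{eq:class} we can name the other colours so that $\chi(e^m)=\xi(m)$ for all $m\in\Delta$.

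It suffices to prove the following for each admissible $(e_1,\dots,e_{S-1})$: every subtuple of length $m\in\Delta$ has a product of $\chi$-colour $\xi(m)$. We use induction on the number of entries different from $e$, having just dealt with the case where there are none. Suppose that $e_1\neq e$. Applying the induction hypothesis to $(e,e_2,\dots,e_{S-1})$ covers all subtuples that omit $e_1$. After reordering $e_2,\dots,e_{S-1}$, any other subtuple is $(e_1,\dots,e_m)$. Define $\phi(i)=\chi(e_1\dotsm e_i)$. If $i<j$ and $j-i\in\Delta$, then $\chi(e_{i+1}\dotsm e_j)=\xi(j-i)$, so we cannot have $\phi(i)=\phi(j)=\xi(j-i)$. Lemma~\ref{lem:link} now gives $\phi(m)=\xi(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $W$ from Lemma~\ref{lem:structure} with $L=3$, and put $C=(W+S)S^2$. Let $n$ be an integer with
\[
2\leq n\leq \frac{N}{2^W(3CU)^{S-1}} .
\]
We show that $c(n)=c(2)$. Consider the conditions
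\[
2^jn^ie^m\notin Z\cup\{n\}\qquad(0\leq j<W+S,\quad 0\leq i<S,\quad 1\leq m<S).
\]
There are at most $C$ of them, and each excludes at most $U+1$ values of $e$. So some positive integer $e\leq 3CU$ satisfies them all, and necessarily $e\geq2$.

Apply Lemma~\ref{lem:structure} to $E=\{e,2e,ne\}$. For $u\in\{2,n\}$ and $m\in\Delta$, the $m$-tuples $(e,\dots,e)$ and $(ue,e,\dots,e)$ are admissible. Hence $c(2^ke^m)=c(2^kue^m)=\xi(m)$. Since $u\neq2^ke^m$ and $2^kue^m\notin Z$, it follows that $c(u)\neq\xi(m)$. This holds for every $m\in\Delta$, so $c(2)=c(n)=\rP$.
\end{proof}

\subsection{Colours near the threshold}
For the rest of the section, $N$ is large and
\[
M=\tfrac12(2N)^{1/S},\qquad\text{so that}\qquad N=M(2M)^{S-1}.
\]
Since
\[
M\log M\sim\frac{N^{1/S}\log N}{S\cdot2^{1-1/S}},
\]
our aim is to find $(1-o(1))M\log M$ non-degenerate solutions in one colour. We may therefore assume that the colouring $c$ has at most $rM\log M$ non-degenerate monochromatic solutions.

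By \eqref{eq:dirty}, $|D|\leq M^{1+o(1)}$. By Theorem~\ref{thm:stability}, all integers from $2$ to $M_1=M/(\log M)^S$ have the same colour, which we call purple. It follows that
\begin{equation}\label{eq:antichain}
\begin{gathered}
\text{if $g>M_1$ is clean, $2\leq u\leq M_1$ and $gu\leq N$,}\\
\text{then $g$ and $gu$ are not both purple.}
\end{gathered}
\end{equation}

Integers between $M_1$ and $M$ need not be purple. As in the two-colour proof in \cite{ACOS}, we group them into chains $a,2a,4a,\dots$, and show that a chain rarely has two non-purple elements up to $2M$.

Fix an absolute constant $K$ so large that, for $m\in\{5,14\}$ and $1\leq i<m$, a binomial random variable with parameters $K$ and $i/m$ takes each value with probability less than $2^{-15}$. Put $\delta=1/(3000(K+1))$. For $0<\gamma<\delta$, let $\cA_\gamma$ be the set of integers $a\leq M$ such that
\begin{itemize}
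\item $a$ has at least $K+1$ distinct prime factors in $(M^\gamma,M^\delta]$, and
\item there is $j\geq1$ with $2^ja\leq2M$ such that neither $a$ nor $2^ja$ is purple.
\end{itemize}

\begin{proposition}\label{prop:few}
For each fixed $0<\gamma<\delta$ and all large $N$, we have $|\cA_\gamma|\leq M^{1-\gamma/3}$.
\end{proposition}

\begin{proof}
Suppose not. For each $a\in\cA_\gamma$, fix a set $Q(a)$ of $K+1$ prime factors and a multiple $a^*=2^ja$ as in the definition. Note that $M_1<a<a^*\leq 2M$.

Say that $(a,a')\in\cA_\gamma^2$ is a \emph{conflict} if some $p\in Q(a')$ satisfies $ap\in D$ or $p\mid a$. There are at most $M^{1+o(1)}$ pairs $(a,p)$ with $a\leq M$ and $p$ prime satisfying one of these two conditions. Each prime belongs to $Q(a')$ for at most $M^{1-\gamma}$ values of $a'$. So the number of conflicts is at most $M^{2-\gamma+o(1)}=o(|\cA_\gamma|^2)$. A random choice therefore gives $a_1,\dots,a_S\in\cA_\gamma$ such that, with $Q_\ell=Q(a_\ell)$,
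\begin{equation}\label{eq:generic}
a_\ell\, p\text{ is clean and }p\nmid a_\ell\qquad\text{whenever } p\in Q_{\ell'}\text{ and }\ell'\neq\ell .
\end{equation}
Let $\Pi$ be the product of all the primes in $Q_1\cup\dots\cup Q_S$. These primes are odd, and $\Pi\leq M^{1/200}$.

A \emph{word} on a non-empty set $J\subseteq[S]$ is a product $\prod_{\ell\in J}b_\ell$ with $b_\ell\in\{a_\ell,a_\ell^*\}$. By \eqref{eq:generic}, words on disjoint sets are different, and every word on a set of size at least two is clean. Every word other than $a_1^*\dotsm a_S^*$ is at most $M(2M)^{S-1}=N$. We say that an integer has \emph{level} $m$ if it equals $wu/u'$, where $w$ is a word on a set of size $m$ and $u,u'$ are divisors of $\Pi$.

\begin{claim}\label{cl:palette}
The colours other than purple can be named by $\Gamma$ so that, for the levels less than $S$ in the following list,
\begin{itemize}
\item no integer of level $3$, $6$, $9$ or $12$ is red;
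\item no integer of level $1$, $9$ or $10$ is blue;
\item no integer of level $1$, $2$, $3$ or $4$ is green.
\end{itemize}
\end{claim}

\begin{proof}
Let $E$ be the set of numbers $b\,\Pi d$, where $b$ is one of the $a_\ell$ or $a_\ell^*$ and $d\mid\Pi^S$. The size of $E$ is bounded by an absolute constant, and its elements are clean by \eqref{eq:generic}. Every non-empty tuple from $E$ of length less than $S$ is admissible, because
\[
2^W\big(2M\Pi^{S+1}\big)^{S-1}\leq 2^WM^{195/200}(2M)^{S-1}\leq N .
\]
So Lemma~\ref{lem:structure} applies. The colour $\rP=c(2^k)$ is purple, since $2^k\leq M_1$.

Let $g=wu/u'$ have level $m$, and suppose that $i$ and $i+m$ lie in $\Delta$ and satisfy $\xi(i)=\xi(i+m)$. Put
\[
t=\big(a_1\Pi\cdot\Pi^mu'/u\big)(a_1\Pi)^{i-1},\qquad\text{so that}\qquad gt=(w\Pi^m)(a_1\Pi)^i .
\]
Then $t$ is a product of $i$ elements of $E$, and $gt$ is a product of $i+m$ elements of $E$. Hence $c(2^kt)=c(2^kgt)=\xi(i)$. We have $m\neq i$ because $\xi$ is sum-free. Also $g$ is within a factor $M^{1/4}$ of $M^m$, and $2^kt$ is within a factor $M^{1/4}$ of $M^i$, so $g\neq2^kt$. As $2^kgt$ is clean, we conclude that $c(g)\neq\xi(i)$. The claim follows by taking $(i,i+m)$ to be
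\begin{align*}
&(1,4),\ (4,10),\ (1,10),\ (1,13)&&\text{for red},\\
&(2,3),\ (2,11),\ (2,12)&&\text{for blue},\\
&(5,6),\ (6,8),\ (5,8),\ (5,9)&&\text{for green}.\qedhere
\end{align*}
\end{proof}

Claim~\ref{cl:palette} says nothing about levels $5$ and $14$. There we factorise the word instead. An obvious factor might be purple by accident, so we first move some primes between the factors at random.

\begin{claim}\label{cl:shuffle}
Let $g\leq N$ be a word on a set of size $m\in\{5,14\}$. Then $g$ is not blue. If $m=14$, then $g$ is not green either.
\end{claim}

\begin{proof}
Relabel so that $g=b_1\dotsm b_m$. Set aside one prime $p_0\in Q_m$, and place each of the other $K$ primes of $Q_m$ independently and uniformly into one of $m$ boxes. Let $u_\ell$ be the product of the primes in box $\ell$, and define the integers
\[
f_\ell=b_\ell u_\ell\quad(\ell<m),\qquad f_m=\frac{b_m}{u_1\dotsm u_{m-1}},\qquad f_J=\prod_{\ell\in J}f_\ell\quad(J\subseteq[m]).
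\]
Then $f_{[m]}=g$, and $f_J$ has level $|J|$ for each non-empty $J$.

Fix a non-empty proper subset $J\neq\{m\}$ of $[m]$, and let $X$ be the set of primes in the boxes indexed by $J$. Then $f_J=h_J\prod_{p\in X}p$, where the integer $h_J$ does not depend on the random choice. The number $f_J$ is a multiple of some $a_\ell$ with $\ell<m$, so it exceeds $M_1$. If $X\neq\varnothing$, then $f_J$ is clean: it is divisible by $a_\ell p_0$ when $m\in J$, and by $a_\ell p$ for $p\in X$ when $m\notin J$. By \eqref{eq:antichain}, the non-empty sets $X$ for which $f_J$ is purple form an antichain $\mathcal F$. If $\mathcal F$ has $F_j$ members of size $j$, then the LYM inequality~\cite{Lubell} states that $\sum_jF_j/\binom Kj\leq1$. Hence
\[
\PP(X\in\mathcal F)=\sum_j\PP(|X|=j)\frac{F_j}{\binom Kj}<2^{-15}.
\]
Each box is also empty with probability less than $2^{-15}$. Since $2^{14}+14<2^{15}$, we can fix an outcome in which $f_J$ is not purple for any non-empty proper subset $J\neq\{m\}$.

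If $J$ and $J'$ are disjoint and non-empty, then $f_{J\cup J'}$ is clean. Moreover $f_J\neq f_{J'}$, since one of the two sets contains some $\ell<m$, and the primes of $Q_\ell$ divide only the corresponding product. So $f_J$, $f_{J'}$ and $f_{J\cup J'}$ never have the same colour. Combining this with Claim~\ref{cl:palette}, we determine the colour of $f_J$ line by line in the table below. An entry $i+j$ refers to splitting $J$ into parts of sizes $i$ and $j$. For $m=5$ only the first three lines are used.
\[
\begin{array}{c|c|c|c|c}
|J|&\text{restriction}&\text{excluded by Claim~\ref{cl:palette}}&\text{excluded by splitting}&\text{colour}\\ \hline
1&m\notin J&\rB,\ \rG&&\rR\\
2&m\notin J&\rG&\rR\ (1+1)&\rB\\
3&&\rR,\ \rG&&\rB\\
4&m\notin J&\rG&\rB\ (2+2)&\rR\\
5&m\notin J&&\rR\ (1+4),\ \ \rB\ (2+3)&\rG\\
6&&\rR&\rB\ (3+3)&\rG\\
9&&\rR,\ \rB&&\rG\\
12&&\rR&\rG\ (6+6)&\rB
\end{array}
\]
For both values of $m$, the factorisation $g=f_{[2]}f_{[m]\setminus[2]}$ shows that $g$ is not blue. For $m=14$, the factorisation $g=f_{[5]}f_{[14]\setminus[5]}$ shows that $g$ is not green.
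\end{proof}

We can now finish the proof of the proposition. Say that $J\subseteq[S]$ \emph{carries} a colour if two different words on $J$ have that colour. By Claim~\ref{cl:palette}, every singleton carries red.

Suppose that disjoint sets $J$ and $J'$ carry the same colour, with words $g<g'$ and $h<h'$ respectively. Then
\begin{equation}\label{eq:three}
gh<gh'<g'h'
\end{equation}
are three clean words on $J\cup J'$. The first two are not equal to $a_1^*\dotsm a_S^*$, so they are at most $N$. So is the third, unless $J\cup J'=[S]$. The ratio of any two of them is a power of two, and is at most $(2M/M_1)^S\leq M_1$. Among those that are at most $N$, none has the colour carried by $J$ and $J'$, and by \eqref{eq:antichain} at most one is purple.

Together with Claims~\ref{cl:palette} and~\ref{cl:shuffle}, this gives the following, where the last two lines are for $S=14$ only.
\begin{itemize}
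\item Sets of size $2=1+1$ carry blue, as their words are not green.
\item Sets of size $4=2+2$ carry red, as their words are not green.
\item Sets of size $5=1+4$ carry green, as their words are not blue.
\item Sets of size $10=5+5$ carry red, as their words are not blue.
\end{itemize}
Finally, split $[S]$ into two sets that carry red, using $5=1+4$ or $14=4+10$. The first two words in \eqref{eq:three} are not red, and by Claim~\ref{cl:shuffle} they are neither blue nor green. So both are purple, contradicting \eqref{eq:antichain}.
\end{proof}

\subsection{Counting purple solutions}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bounds follow from Theorem~\ref{thm:upper}, proved in the next section, because $S^*(r-1)=S$. For the lower bound, fix $0<\eps<1/4$ and put $\gamma=\delta\eps^{K+1}$. Let $\cY$ be the set of integers $y$ with $M^\eps\leq y\leq M^{1-\eps}$ which have a prime factor in each of the intervals
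\[
\big(M^{\delta\eps^{j+1}},M^{\delta\eps^j}\big],\qquad 0\leq j\leq K .
\]
If $(Y,Y']$ is one of these intervals, then the sum of $1/y$ over all $y\leq M$ with no prime factor in it is at most
\[
\prod_{p\leq M}\Big(1-\frac1p\Big)^{-1}\prod_{Y<p\leq Y'}\Big(1-\frac1p\Big)\ll\eps\log M .
\]
As $K$ is an absolute constant, it follows that $\sum_{y\in\cY}1/y\geq(1-O(\eps))\log M$.

Consider the pairs $(x,y)$ with $x\geq3$ odd, $y\in\cY$ and $xy\leq M$. Let $t(x,y)$ be the number of $j\geq0$ with $2^jxy\leq M$. For fixed $y$, the sum of $t(x,y)$ over $x$ counts the positive integers up to $M/y$ that are not powers of two. Hence
\begin{equation}\label{eq:total}
\sum_{(x,y)}t(x,y)=\sum_{y\in\cY}\Big(\frac My-O(\log M)\Big)\geq(1-O(\eps))M\log M .
\end{equation}

For each pair, look at the $t(x,y)+1$ solutions
\[
(2^jx,\ y,\ 2^jxy),\qquad 0\leq j\leq t(x,y).
\]
Different triples $(x,y,j)$ give different solutions. The first two entries are at most $2M^{1-\eps}\leq M_1$, so they are purple, and the third is at most $2M$. If two of the third entries are not purple, then the smaller of them lies in $\cA_\gamma$. An element $a\in\cA_\gamma$ arises from at most $d(a)$ pairs, since $y$ divides $a$ and $x$ is the odd part of $a/y$. By Proposition~\ref{prop:few}, such pairs contribute at most $M^{1-\gamma/3+o(1)}$ to \eqref{eq:total}.

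Every other pair gives at least $t(x,y)$ purple solutions. In total, at most $|\cY|\leq M$ of these are degenerate. So there are at least $(1-O(\eps))M\log M$ non-degenerate purple solutions when $N$ is large. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{A colouring with few monochromatic products}\label{sec:constructions}

Placing a sum-free colouring on a logarithmic scale is the basis of the constructions in \cite{ACOS,MMP}. For two and three colours, the constant is improved in \cite{ACOS} by reusing the colour of the small integers on intervals of the form $(x,2x]$. We do this between every two consecutive blocks.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eta$ be an $(r-1)$-colouring of $[T-1]$ with no monochromatic solution to $x+y=z$ or $x+y+1=z$. Put $u=(2N)^{1/T}$, and assume that $u\geq8$. Partition $[2,N]=[2,u^T/2]$ into the sets of integers
\[
P_1=[2,u/2],\qquad A_i=(u^i/2,u^{i+1}/4],\qquad P_{i+1}=(u^{i+1}/4,u^{i+1}/2]\qquad(1\leq i<T).
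\]
Give $A_i$ the colour $\eta(i)$, and give all the sets $P_i$ a new colour, purple. Let $xy=z\leq N$.

If $x\in A_i$ and $y\in A_j$, then $u^{i+j}/4<z\leq u^{i+j+2}/16$. So $z$ is purple or lies in $A_{i+j}\cup A_{i+j+1}$, and the solution is not monochromatic by the choice of $\eta$.

If $x\in P_i$ and $y\in P_j$ with $i,j\geq2$, then $u^{i+j}/16<z\leq u^{i+j}/4$, so $z\in A_{i+j-1}$. If one factor is in $P_1$ and the other is in $P_j$ with $j\geq2$, then $u^j/2<z\leq u^{j+1}/4$, so $z\in A_j$. If $x,y\in P_1$, then $z\in P_1\cup A_1$.

The monochromatic solutions are therefore exactly those with $z\leq u/2$. There are $(u/2)\log(u/2)+O(u)$ of them, which is the stated bound.
\end{proof}

\section{Products of more factors}\label{sec:longer}

\begin{proof}[Proof of Theorem~\ref{thm:longer}]
By \cite[Theorem 1.6]{ACOS}, some $r$-colouring of $[2,N]$ has $O(N^{1/I_s(r-1)}(\log N)^{s-1})$ monochromatic solutions. This gives the upper bound.

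The proof of Lemma~\ref{lem:rational} applies unchanged to the equation $x_1+\dots+x_s=y$. So there are integers $q<T$, with $T/q$ arbitrarily close to $I_s(r-1)$, such that every $(r-1)$-colouring of $\{q,\dots,T\}$ has a monochromatic solution to this equation. Define $L$, $\cP$, $\cQ$ and $F$ as in the proof of Proposition~\ref{prop:window}, with $W$ sufficiently large in terms of $r$, $s$ and $T$. By Folkman's theorem there are distinct $j_1,\dots,j_s\geq1$, with sum $k\leq W$, such that the vector $(c(2^jg))_{g\in F}$ is the same for all $j\in\{j_1,\dots,j_s,k\}$. Put $\chi(g)=c(2^kg)$, and define $H$ and $\eta$ as before.

If $\eta(l)=\eta(0)$ for some $q\leq l\leq T$, let $g_1$ be a product of $l$ primes in $H$, and let $g_2=\dots=g_s=1$. Otherwise $\eta$ has a monochromatic solution to $i_1+\dots+i_s=l$ in $\{q,\dots,T\}$, and we let $g_1,\dots,g_s$ be the products of disjoint subsets of $H$ of sizes $i_1,\dots,i_s$. In both cases
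\[
\big(2^{j_1}g_1,\ \dots,\ 2^{j_s}g_s,\ 2^kg_1\dotsm g_s\big)
\]
is a monochromatic solution. Its entries are distinct because the $g_i$ are odd. The last entry is divisible by at least $q$ odd primes, and its odd prime factors all lie in $\cQ$. The count in Proposition~\ref{prop:window} now gives $\gg N^{q/T}/(\log N)^q$ such solutions.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\subsection{Five colours}
Theorem~\ref{thm:exponent} identifies the exponent as $1/I(r-1)$, but it does not evaluate $I(r-1)$. It is known from \cite{ACOS} that $41=S^*(4)\leq I(4)\leq S(4)=45$. Suppose that $\{3,\dots,123\}$ has no sum-free $4$-colouring, or equivalently that the four-colour Rado number of $x+y+2=z$ is at most $121$. Then $I(4)=41$, so that \cite[Conjecture 6.4]{ACOS} would fail, and Proposition~\ref{prop:window} and Theorem~\ref{thm:upper} would give
\[
\frac{N^{1/41}}{(\log N)^3}\ll\cN_5(N)\ll N^{1/41}\log N .
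\]
We recall the value $121$ being reported in computational work on Rado numbers, as a case of a formula $40c+41$ for the equation $x+y+c=z$. We have neither confirmed a reference nor repeated the computation, so we state these consequences only conditionally. Nothing else in this paper depends on them.

\subsection{Logarithmic factors}
It is asked in \cite[Question 6.1]{ACOS} for the value of $\cN_r(N)$ up to a power of $\log N$. Proposition~\ref{prop:window} achieves this whenever the infimum in Lemma~\ref{lem:rational} is attained for $r-1$ colours. In general we obtain only the error $N^{o(1)}$.

\begin{question}
For every $r$, are there integers $q<T$ with $T/q=I(r)$ such that $\{q,\dots,T\}$ has no sum-free $r$-colouring?
\end{question}

The constants in \eqref{eq:two} and Theorem~\ref{thm:sharp} all have the form given by Theorem~\ref{thm:upper}. Our proof of the lower bound depends on \eqref{eq:class} and Lemma~\ref{lem:link}, for which we have no substitute with more colours.

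\begin{question}
Is Theorem~\ref{thm:upper} asymptotically sharp for $r=5$?
\end{question}

\subsection{Other equations}
The equations $x_1^{a_1}\dotsm x_s^{a_s}=y$ are also studied in \cite{ACOS}. Our argument uses integers whose odd part is squarefree, so it does not apply when some $a_i>1$. We do not know whether the analogue of Theorem~\ref{thm:exponent} holds for $xy^2=z$.

\begin{thebibliography}{99}

\bibitem{AH} H. L. Abbott and D. Hanson, \emph{A problem of Schur and its generalizations}, Acta Arith. 20 (1972), 175--187.

\bibitem{ACOS} L. Arag\~ao, J. Chapman, M. Ortega and V. Souza, \emph{On the number of monochromatic solutions to multiplicative equations}, arXiv:2311.18742.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{Heule} M. J. H. Heule, \emph{Schur number five}, Proceedings of the Thirty-Second AAAI Conference on Artificial Intelligence, 2018.

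\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{LMMO} R. Lid\'on, D. Mart\'inez, P. Morris and M. Ortega, \emph{Monochromatic products in random integer sets}, arXiv:2512.04916.

\bibitem{Lubell} D. Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory 1 (1966), 299.

\bibitem{MMP} L. Mattos, D. Mergoni Cecchelli and O. Parczyk, \emph{On product Schur triples in the integers}, SIAM J. Discrete Math. 39 (2025), 1082--1095.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{RZ} A. Robertson and D. Zeilberger, \emph{A 2-coloring of $[1,N]$ can have $(1/22)N^2+O(N)$ monochromatic Schur triples, but not less!}, Electron. J. Combin. 5 (1998), R19.

\bibitem{Schoen} T. Schoen, \emph{The number of monochromatic Schur triples}, European J. Combin. 20 (1999), 855--866.

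\bibitem{Schur} I. Schur, \emph{\"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$}, Jahresber. Deutsch. Math.-Verein. 25 (1916), 114--117.

\end{thebibliography}

\end{document}
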